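# Breaking the Factor of Two for Multi-Criteria Steiner Tree

Claude

*Autonomous unpublished manuscript*

## Abstract

For a single cost function, Steiner trees have been approximable within a factor below 2 for more than thirty years. In robust and fair network design, however, every edge has $k$ costs, and one tree has to meet $k$ budgets. Known methods for this problem either lose a factor of $k$ or give up on Steiner vertices and lose a factor of 2.

We give a deterministic algorithm that meets all budgets within a factor of $\ln 4+\epsilon$, where $\ln 4<1.39$. To our knowledge, this is the first ratio below 2 even for $k=2$. For fixed $\epsilon$, the running time is $2^{O(k\log^3 k)}$ times a polynomial whose degree does not depend on $k$. Under the Exponential Time Hypothesis, every ratio below 2 requires time exponential in $k$. We obtain the same ratio for min-max Steiner trees and for approximate Pareto sets.

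## 1 Introduction

The Steiner tree problem asks for a cheapest tree that connects given terminals in a graph, and it is one of the basic problems of network design. A minimum spanning tree on the terminals is a 2-approximation. Zelikovsky [25] was the first to do better. Byrka, Grandoni, Rothvoß, and Sanità [2] reached $\ln 4+\epsilon$, which remained the best ratio from 2010 until this month [11, 15].

A network is often judged by several costs. Its construction may consume several resources, its price may depend on an unknown scenario, or different groups may bear different burdens for each edge [14, 18, 22]. This leads to the *multi-criteria Steiner tree* problem, where each edge has $k$ costs and there is a budget for each of them.

There are two general ways to approximate this problem. The first minimizes a weighted sum of the costs. This loses a factor of $k$ even with an exact solver. For example, join two terminals by one edge of cost $(1,\dots,1)$ and by $k$ further edges, each costing slightly less than $k$ in its own coordinate and nothing in the others. No weighted sum selects the balanced edge.

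The second way computes multi-criteria shortest paths between the terminals, and then a multi-criteria spanning tree made of these paths. With the approximation schemes in [19], this gives a ratio of $2+\epsilon$ for fixed $k$. Like the terminal spanning tree, it cannot go below 2.

We are not aware of a better ratio for any $k\ge2$. We show that the barrier at 2 can be broken, with a ratio that does not depend on $k$.

1. We give a deterministic $(\ln4+\epsilon)$-approximation for multi-criteria Steiner tree (Theorem 4.10). It performs a fixed number of exchanges, guided by a potential that changes with time and turns into the cost at the last step.

2. The algorithm runs in time $2^{O(k\log^3k)}\cdot\mathrm{poly}$ (Theorem 4.11). On graphs of size $n$, this is polynomial for $k=O(\log n/(\log\log n)^3)$. Under the Exponential Time Hypothesis, the exponent is optimal up to the factor $\log^3 k$ (Theorem 4.12).

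3. We derive the same ratio for the min-max Steiner tree problem and, for fixed $k$, for approximate Pareto sets (Section 5).

## 2 Related Work

With one cost function, Steiner tree is NP-hard to approximate within $96/95$ [4]. Byrka et al. [2] obtained $\ln4+\epsilon$ by iterative randomized rounding. Their analysis introduced witness trees and a coupon collector argument. Goemans et al. [8] gave a matroid-based treatment, and Traub and Zenklusen [23] obtained the same ratio by local search. Two recent preprints improve the ratio: Hajiaghayi and Hajiaghayi [11] to $\ln4-3\cdot10^{-6}$, and Li, Zeng, Zhang, and Zhang [15] to $1.288$. Both concern a single cost function. We use neither, and we do not reach their ratios.

Work on several cost functions falls into two regimes. In the first, $k$ is constant. Marathe et al. [18] turn a $\rho$-approximation for one cost into a $((1+\gamma)\rho,(1+1/\gamma)\rho)$-approximation for two, for any $\gamma>0$. One of these two factors is always at least $2\rho$. Approximation schemes are known for paths, spanning trees, and matroid bases [3, 9, 19], all of which can be solved exactly for one cost.

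In the second regime, $k$ is part of the input. Then even shortest paths are hard to approximate within $\log^{1-\epsilon}k$ [13], and polylogarithmic ratios for paths are known in quasi-polynomial time [16, 17]. Laddha, Singh, and Vempala [14] gave a $k$-approximation for survivable network design, which contains Steiner tree, and a matching integrality gap. Taziki and Vakilian [22] recently obtained $O(\log k)$ for connectivity augmentation.

Our proof uses several known techniques. The states and moves are those of Traub and Zenklusen [23], the random witness trees are those of Byrka et al. [2], and our decomposition refines that of Borchers and Du [1]. Spaeh and Miyauchi [21] handle many submodular objectives by showing that one random step, defined from the optimum, is good for all of them in expectation, and then applying martingale concentration. Lemmas 4.4 and 4.7 use this technique for exchanges. We remove the randomness with a pessimistic estimator [20] that does not depend on the unknown distribution, as in Young [24]. Time-dependent objectives also appear in submodular maximization [7].

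## 3 Problem Definition

Let $G=(V,E)$ be an undirected graph, possibly with parallel edges, and let $n=|V|+|E|$. Let $R\subseteq V$ be a set of at least two terminals. A *Steiner tree* is a tree in $G$ that contains $R$. Each edge has a cost vector $c(e)\in\mathbb Q_{\ge0}^k$, where $k\ge2$, and $c(F)=\sum_{e\in F}c(e)$. Inequalities between vectors are coordinatewise.

**Problem 3.1 (Multi-Criteria Steiner Tree).** Given $G$, $R$, $c$, and budgets $B\in\mathbb Q^k_{\ge0}$, find a Steiner tree $T$ with $c(T)\le B$.

A *$\rho$-approximation* returns a Steiner tree with $c(T)\le\rho B$ whenever the problem has a solution $T^*$. We delete every edge that exceeds a budget by itself. A coordinate with budget zero is then identically zero, so after scaling we may assume that $B=\mathbf 1$ and $c(e)\le\mathbf 1$ for all $e$.

**Further Notation.** We write $\|x\|=\sum_j x_j$ for $x\ge0$ and call $\|c(F)\|$ the *length* of $F$. Distances and shortest paths refer to length. In particular, $T^*$ has length at most $k$. We write $H_q$ for the $q$-th harmonic number. By $\mathrm{poly}$ we mean a polynomial in the input size whose degree depends only on $\epsilon$.

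We take $\epsilon=1/h$ for an integer $h\ge10$ and set

$$
r=2^h,\qquad L=\lceil\log_2(4k/\epsilon)\rceil,\qquad \lambda=\frac L\epsilon,\qquad \delta=\frac{\epsilon^2}{18rL^2},\qquad t=\frac{6rk}{\delta}.
$$

A *component* $K=(T_K,Q_K)$ is a tree $T_K$ in $G$ together with a set $Q_K\subseteq R\cap V(T_K)$ of at least two terminals. Its cost is $c(K)=c(T_K)$. It is *light* if $|Q_K|\le r$ and $\|c(K)\|\le\delta$. A family of components is a *cover* if the sets $Q_K$ form a connected hypergraph on $R$. The cost of a family is the sum of the costs of its members.

The *binary form* of a component is obtained as follows. Prune all leaves outside $Q_K$ and root the tree at a vertex of $Q_K$. Attach a new leaf to each vertex of $Q_K$ by a dummy edge of cost zero. Split vertices with more than two children using dummy edges, and suppress vertices with one child. Now the leaves correspond to $Q_K$, and every inner vertex has two children. The edges stand for edge-disjoint, possibly empty, paths of $T_K$ and inherit their costs.

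## 4 Our Algorithm

We first assume that we are given a list $\mathcal K$ of light components and a vector $u\in[0,2]^k$ such that

$$
\mathcal K\text{ contains a cover of cost at most }u. \tag{$*$}
$$

Section 4.2 removes this assumption.

A *state* is a spanning tree $S$ on $R$, whose edges we call *links*. Every link $f$ is assigned to a copy of a component $K$ with $|Q_K|\le r$ such that $Q_K$ contains both ends of $f$. We let $P_f$ be the path between these ends in that copy. Different copies are treated as having disjoint edge sets. The *load* $w_S(e)$ of an edge $e$ of a copy is the number of links $f$ with $e\in P_f$. The links of one copy form a forest, so loads are less than $r$. The edges of positive load connect all terminals. A state is *light* if all its copies are light.

A *move* chooses a component $K\in\mathcal K$, a spanning tree $W$ on $Q_K$, and a set $D\subseteq S$ such that $(S\setminus D)\cup W$ is a spanning tree. The links of $W$ are new and are assigned to a fresh copy of $K$. We also allow the empty move, which changes nothing.

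Local search uses a fixed potential that can be decreased as long as the cost is large. With one cost, we can stop as soon as that cost is small. With several costs, this argument gives no moment at which all of them are small. We therefore fix a deadline, and we charge each edge an estimate of its probability of still being in use at the deadline.

Let $N=\max\{|R|,r\}$. For $0\le w\le r$, let $g_i(w)$ be the probability that $i$ independent uniform draws from $\{1,\dots,N\}$ miss at least one element of $\{1,\dots,w\}$. When $i$ moves are left, the potential is the vector

$$
\Phi_i(S)=\sum_e g_i(w_S(e))\,c(e),
$$

where $e$ ranges over the edges of all copies. Thus $\Phi_0(S)$ is the total cost of the edges of positive load.

We need three known facts, whose short proofs are in Appendix A.1.

**Lemma 4.1.** *Each $g_i$ is nondecreasing and concave, with $g_i(0)=0$. For $i\ge 1$ and $1\le w\le r$,*

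$$
g_{i-1}(w)-g_i(w)=\frac wN\bigl(g_{i-1}(w)-g_{i-1}(w-1)\bigr). \tag{1}
$$

*Moreover, $\sum_{i\ge0}g_i(w)=NH_w$.*

**Lemma 4.2 ([2]).** *For every component $K$ there is a random spanning tree $W$ on $Q_K$ with the following property. For every edge $e$ of $T_K$ and every integer $q\ge0$, the probability that more than $q$ links of $W$ use $e$ is at most $2^{-q}$.*

**Lemma 4.3 (block exchange; see [10, 23]).** *Let $S$ be a spanning tree on $R$, and let $W_1,\dots,W_m$ be sets of new links whose union connects $R$. Then $S$ can be partitioned into possibly empty sets $D_1,\dots,D_m$ such that $(S\setminus D_s)\cup W_s$ connects $R$ for every $s$.*

Define

$$
\gamma_i=\sum_{q\ge1}2^{-q}g_i(\min\{q,r\})\le1.
$$

The load of an edge in Lemma 4.2 is at most $r$, and it is stochastically dominated by a variable that equals $q\ge1$ with probability $2^{-q}$. So the expected value of $g_i$ at this load is at most $\gamma_i$. By Lemma 4.1,

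$$
\frac1N\sum_{i\ge0}\gamma_i\le\sum_{q\ge1}2^{-q}H_q=\ln4. \tag{2}
$$

The next lemma gives one random move that is good for all costs. The increase of the potential caused by the passing of time is cancelled in expectation by the deleted links. Only the new component has to be paid for.

**Lemma 4.4.** *Assume $(*)$. For every light state $S$ and every $i\ge1$, there are a random move from $S$ to a state $S'$ and random vectors $a,d$ such that*

$$
\Phi_{i-1}(S')\le\Phi_i(S)+a-(d-\mathbb E[d])
$$

*always holds, and*

$$
0\le a\le\delta\mathbf 1,\qquad \mathbb E[a]\le\frac{\gamma_{i-1}}N u,\qquad 0\le d\le r\delta\mathbf 1,\qquad \mathbb E[d]\le\frac2N\Phi_i(S).
$$

*Proof.* Give each link $f\in S$ the price vector

$$
\pi(f)=\sum_{e\in P_f}\bigl(g_{i-1}(w_S(e))-g_{i-1}(w_S(e)-1)\bigr)c(e),
$$

and let $\pi(D)=\sum_{f\in D}\pi(f)$. Since $S$ is light, $0\le\pi(f)\le\delta\mathbf 1$. An edge $e$ contributes to exactly $w_S(e)$ prices, so (1) gives

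$$
\Phi_{i-1}(S)=\Phi_i(S)+\pi(S)/N. \tag{3}
$$

By concavity of $g_{i-1}$, deleting a set $D$ of links decreases $\Phi_{i-1}$ by at least $\pi(D)$. For $D=S$ this says $\pi(S)\le\Phi_{i-1}(S)$. Together with (3) and $N\ge2$, we get $\pi(S)\le2\Phi_i(S)$.

Let $K_1,\dots,K_m$ be an inclusion-minimal cover in $\mathcal K$ of cost at most $u$. Then $m\le|R|-1\le N$. Draw a tree $W_s$ for each $K_s$ as in Lemma 4.2, and take $D_1,\dots,D_m$ from Lemma 4.3. Since $(S\setminus D_s)\cup W_s$ is connected, $|D_s|\le|W_s|<r$.

Now draw $s$ uniformly from $\{1,\dots,N\}$, independently of the trees. If $s>m$, make the empty move and set $a=d=0$. Otherwise, extend $W_s$ to a spanning tree $S'\subseteq(S\setminus D_s)\cup W_s$. This is a move, and it deletes at least the links in $D_s$. Let $d=\pi(D_s)$, and let $a$ be the contribution of the fresh copy of $K_s$ to $\Phi_{i-1}(S')$.

In both cases $\Phi_{i-1}(S')\le\Phi_{i-1}(S)+a-d$. The sets $D_s$ partition $S$, so $\mathbb E[d]=\pi(S)/N$. With (3), this proves the main inequality, and the bounds on $d$ follow as well. Finally, $a\le c(K_s)\le\delta\mathbf 1$ when $s\le m$, and

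$$
\mathbb E[a]\le\frac1N\sum_{s=1}^m\gamma_{i-1}c(K_s)\le\frac{\gamma_{i-1}}Nu. \qquad\blacksquare
$$

The random move depends on a cover that we do not know, but we never need to sample it. Let $I=NL$ be the total number of moves, and define

$$
\alpha_i=\frac1N\sum_{x=i}^{I-1}\gamma_x,\qquad\qquad
\Psi_i(S)=\sum_{j=1}^k\exp\bigl(\lambda\,(\Phi_i(S)-\alpha_iu)_j\bigr).
$$

Here $\alpha_iu$ is the allowance for the components added so far. We have $\alpha_I=0$, and $\alpha_i\le\ln4$ by (2). The algorithm tries every move and keeps $\Psi$ small.

> **Algorithm 1: Exchanges with a Deadline**
>
> **Input:** A list $\mathcal K$ of light components and a vector $u\in[0,2]^k$.
>
> 1. Let $S_I$ be a minimum spanning tree on $R$ with respect to distance. Assign each link to its own copy of a shortest path, viewed as a component with two terminals.
> 2. For $i=I,\dots,1$: among the states reachable from $S_i$ by one move, let $S_{i-1}$ minimize $\Psi_{i-1}$ up to a factor of $e^{1/N}$.
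> 3. Return a Steiner tree contained in the edges of positive load in $S_0$.

The factor $e^{1/N}$ allows us to evaluate the exponentials with finite precision.

### 4.1 Analysis Outline

**Theorem 4.5.** *Under $(*)$, Algorithm 1 returns a Steiner tree $T$ with*

$$
c(T)\le(\ln4)\,u+4\epsilon\mathbf 1.
$$

The initial state may cost as much as $4k$ in one coordinate. Its potential is nevertheless small, because the deadline is far away.

**Lemma 4.6.** *Under $(*)$, the state $S_I$ is light and $\Psi_I(S_I)\le e^{2L}$.*

*Proof.* By $(*)$, the pairs of terminals at distance at most $\delta$ form a connected graph. Hence every link of the minimum spanning tree $S_I$ has length at most $\delta$.

The union of the cover contains a Steiner tree of length at most $\|u\|\le2k$. Doubling and shortcutting this tree shows that $S_I$ has length at most $4k$. All loads in $S_I$ equal one, and $g_I(1)=(1-1/N)^{NL}\le e^{-L}\le\epsilon/(4k)$. Therefore $\Phi_I(S_I)\le\epsilon\mathbf 1$ and $\Psi_I(S_I)\le ke^{\lambda\epsilon}\le e^{2L}$. $\blacksquare$

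Next, lightness makes the variance of the random move small.

**Lemma 4.7.** *Assume $(*)$. Let $1\le i\le I$, and let $S$ be a light state with $\Phi_i(S)\le4\cdot\mathbf 1$. Then some move leads to a state $S'$ with $\Psi_{i-1}(S')\le e^{1/N}\Psi_i(S)$.*

*Proof.* Take the random move of Lemma 4.4. Fix a coordinate $j$ and let

$$
X_j=(a_j-\mathbb E[a_j])-(d_j-\mathbb E[d_j]).
$$

Since $(\alpha_{i-1}-\alpha_i)u=\gamma_{i-1}u/N\ge\mathbb E[a]$, we have

$$
(\Phi_{i-1}(S')-\alpha_{i-1}u)_j\le(\Phi_i(S)-\alpha_iu)_j+X_j.
$$

The variable $X_j$ has mean zero, and $\lambda|X_j|\le\lambda(r+1)\delta\le1$. Moreover,

$$
\mathbb E[X_j^2]\le2\,\mathbb E[a_j^2]+2\,\mathbb E[d_j^2]\le2\delta\cdot\frac2N+2r\delta\cdot\frac8N\le\frac{18r\delta}N=\frac1{\lambda^2N}.
$$

Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain $\mathbb E[e^{\lambda X_j}]\le1+1/N$. Summing over $j$ gives $\mathbb E[\Psi_{i-1}(S')]\le e^{1/N}\Psi_i(S)$, so some outcome satisfies this bound. $\blacksquare$

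*Proof of Theorem 4.5.* All states are light, since $S_I$ is light and moves add only light components. We show by downward induction on $i$ that

$$
\Psi_i(S_i)\le\exp\bigl(2L+2(I-i)/N\bigr).
$$

For $i=I$, this is Lemma 4.6. Suppose it holds for some $i\ge0$. Then every term of $\Psi_i(S_i)$ is at most $e^{4L}=e^{4\lambda\epsilon}$, and so

$$
\Phi_i(S_i)\le\alpha_iu+4\epsilon\mathbf 1\le(\ln4)\,u+4\epsilon\mathbf 1\le4\cdot\mathbf 1. \tag{4}
$$

If $i\ge1$, Lemma 4.7 applies, and the algorithm finds a state with $\Psi_{i-1}(S_{i-1})\le e^{2/N}\Psi_i(S_i)$. This completes the induction. Since $c(T)\le\Phi_0(S_0)$, inequality (4) for $i=0$ proves the theorem. $\blacksquare$

### 4.2 Removing the Lightness Condition

A feasible tree need not split into light components. We could cut it into short pieces and guess the cut points, but then the exponent of $n$ would grow with $k$. Instead, we attach the components that are not light to a small set of terminals that we can compute in advance.

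We first replace every cost $c_j(e)$ by $(c_j(e)+\epsilon/n)/(1+\epsilon)$. Then $c(T^*)\le\mathbf 1$ still holds, and all edge costs lie in $[\epsilon/(2n),1]$. The original cost of any tree is at most $1+\epsilon$ times its new cost. From now on we use the new costs.

Let $\eta=\epsilon/t$, and let $Z\subseteq R$ be a maximal set of terminals with pairwise distances greater than $\eta$. Every terminal is within distance $\eta$ of $Z$. Doubling $T^*$ gives a closed walk of length at most $2k$ through all terminals, so

$$
|Z|\le2k/\eta. \tag{5}
$$

**Lemma 4.8.** *There is a cover $\mathcal A\cup\mathcal H$ of cost at most $(1+4\epsilon)\mathbf 1$ such that*

1. *every $K\in\mathcal A$ satisfies $|Q_K|\le r$ and $\|c(K)\|\le\delta/2$;*
2. *every $K\in\mathcal H$ satisfies $Q_K\subseteq Z$, and $\sum_{K\in\mathcal H}|Q_K|\le t$.*

The proof is in Appendix A.2. Borchers and Du [1] cut a tree at every $h$-th level, using one offset for the whole tree. We choose offsets independently in many regions of small cost. This controls all $k$ costs while keeping $r$ independent of $k$.

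We also need cheap connections for a few terminals. An edge set *serves* a family $\mathcal Q$ of terminal sets if it connects the terminals within each member of $\mathcal Q$. The following lemma is proved in Appendix A.3.

**Lemma 4.9.** *Let $\mathcal Q=(Q_1,\dots,Q_m)$ be a family of terminal sets, each of size at least two, with total size $s$. In time $3^s(s\log n/\epsilon)^{O(k)}\,\mathrm{poly}$ we can compute a list $\Lambda(\mathcal Q)$ of at most $(s\log n/\epsilon)^{O(k)}$ edge sets that serve $\mathcal Q$, with the following property. For all trees $T_1,\dots,T_m$ with $Q_x\subseteq V(T_x)$, some $F\in\Lambda(\mathcal Q)$ satisfies $c(F)\le(1+\epsilon)\sum_xc(T_x)$.*

For the empty family, the list contains only the empty set. Let $\beta=(1+\epsilon)(1+4\epsilon)<2$.

> **Algorithm 2: Multi-Criteria Steiner Tree**
>
> 1. Modify the costs and compute $Z$. If $R$ is not connected in $G$ or (5) fails, report that there is no solution.
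> 2. For every $Q\subseteq R$ with $2\le|Q|\le r$ and every $F\in\Lambda(\{Q\})$ of length at most $\delta$, choose a tree $T\subseteq F$ containing $Q$ and add $(T,Q)$ to $\mathcal K$.
> 3. For every family $\mathcal Q$ of subsets of $Z$, each of size at least two and of total size at most $t$, and for every $F\in\Lambda(\mathcal Q)$ with $c(F)\le\beta\mathbf 1$:
>    - Temporarily add a virtual edge of cost zero between any two terminals in the same member of $\mathcal Q$. Add each such edge to $\mathcal K$ as a component with two terminals.
>    - Run Algorithm 1 with $u=\beta\mathbf 1-c(F)$.
>    - Remove the virtual edges from its output, add $F$, and record a Steiner tree contained in the result.
> 4. Return a recorded tree $T$ that minimizes $\max_jc_j(T)$.

**Theorem 4.10.** *Algorithm 2 is a $(\ln4+15\epsilon)$-approximation for Problem 3.1.*

*Proof.* The set $F$ connects the ends of every virtual edge, so every iteration of Step 3 records a Steiner tree.

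Take $\mathcal A$ and $\mathcal H$ from Lemma 4.8, and consider the family $\mathcal Q=(Q_K)_{K\in\mathcal H}$. By Lemma 4.9, some $F\in\Lambda(\mathcal Q)$ has $c(F)\le(1+\epsilon)c(\mathcal H)\le\beta\mathbf 1$. Step 3 therefore considers this pair $(\mathcal Q,F)$.

Since $(1+\epsilon)\delta/2\le\delta$, Lemma 4.9 also shows that for every $K\in\mathcal A$, the list $\mathcal K$ contains a component with terminal set $Q_K$ and cost at most $(1+\epsilon)c(K)$. Together with the virtual edges, these components form a cover of cost at most

$$
(1+\epsilon)c(\mathcal A)\le\beta\mathbf 1-(1+\epsilon)c(\mathcal H)\le\beta\mathbf 1-c(F)=u.
$$

So $(*)$ holds in this iteration. By Theorem 4.5, the recorded tree costs at most

$$
(\ln4)\bigl(\beta\mathbf 1-c(F)\bigr)+4\epsilon\mathbf 1+c(F)\le(\beta\ln4+4\epsilon)\mathbf 1.
$$

The returned tree satisfies the same bound. In the original costs, the ratio is at most $(1+\epsilon)(\beta\ln4+4\epsilon)\le\ln4+15\epsilon$, using $\epsilon\le1/10$. $\blacksquare$

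Rescaling $\epsilon$ gives the ratio stated in the introduction.

### 4.3 Running Time

**Theorem 4.11.** *For fixed $\epsilon$, Algorithm 2 runs in deterministic time $2^{O(k\log^3k)}\,\mathrm{poly}$.*

*Proof.* For fixed $\epsilon$, we have $r=O(1)$, $L=O(\log k)$, and $t=O(k\log^2k)$. By (5), $|Z|=O(kt)$.

A family in Step 3 is described by a sequence of at most $t$ elements of $Z$, with a mark at the end of each set. Hence there are at most $(2|Z|+1)^t=2^{O(k\log^3k)}$ families.

For every positive integer $x$ we have $(\ln n)^x\le x!\,n$, so $(\log n)^{O(k)}\le k^{O(k)}n$. Thus each list of Lemma 4.9 has size at most $k^{O(k)}n$ and is computed in time $3^tk^{O(k)}\,\mathrm{poly}$. In particular, $|\mathcal K|\le k^{O(k)}\,\mathrm{poly}$.

Each call of Algorithm 1 makes $NL$ steps, whether or not $(*)$ holds. A move has $|D|=|W|<r$, so each step examines at most $1+|\mathcal K|\,r^rn^r$ moves. The numbers $g_i(w)$ and $\gamma_i$ are rationals of polynomial size, computable from (1). The exponents in $\Psi_i$ are polynomially bounded in absolute value. Therefore $\Psi_i$ can be evaluated within a factor of $e^{1/(2N)}$ in polynomial time, which suffices for Step 2 of Algorithm 1. $\blacksquare$

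It is known that ratios below 2 are NP-hard to achieve for min-max paths when $k$ is unbounded (see [13]). Counting the costs in the usual type of reduction shows that our dependence on $k$ is nearly optimal. The proof is in Appendix A.4.

**Theorem 4.12.** *Unless the Exponential Time Hypothesis fails, Problem 3.1 has no $\rho$-approximation with $\rho<2$ and running time $2^{o(k)}\,\mathrm{poly}$. This holds even for two terminals.*

## 5 Fair Steiner Trees and Pareto Sets

In many applications no budgets are given. If $c_j$ is the cost borne by group $j$, or the cost in scenario $j$, the standard objective is the largest cost [14, 22].

**Problem 5.1 (Min-Max Steiner Tree).** Given $G$, $R$, and $c$, find a Steiner tree $T$ that minimizes $\max_jc_j(T)$.

One may also want to see all trade-offs before choosing an objective. A *$\rho$-approximate Pareto set* is a set of Steiner trees that contains, for every Steiner tree $T'$, a tree $T$ with $c(T)\le\rho\,c(T')$.

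**Corollary 5.2.** *Fix $\epsilon>0$. Problem 5.1 has a deterministic $(\ln4+\epsilon)$-approximation with running time $2^{O(k\log^3k)}\,\mathrm{poly}$. For fixed $k$, a $(\ln4+\epsilon)$-approximate Pareto set can be computed in deterministic polynomial time.*

*Proof.* We may assume that some cost is positive. Let $c_{\min}$ and $c_{\max}$ be the smallest and largest positive values $c_j(e)$. Let $\mathcal B$ consist of zero and all numbers $c_{\min}(1+\epsilon)^x\le(1+\epsilon)nc_{\max}$ with integer $x\ge0$. This set has polynomial size. For every tree $T'$ and every $j$, it contains a number between $c_j(T')$ and $(1+\epsilon)c_j(T')$.

For Problem 5.1, run Algorithm 2 with the budgets $b\mathbf 1$ for all $b\in\mathcal B$, and return the best tree. For the Pareto set, run it with all budgets in $\mathcal B^k$, and return all trees found. In both cases the ratio is $(1+\epsilon)(\ln4+15\epsilon)$, and we rescale $\epsilon$. $\blacksquare$

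For fixed $k$, the best tree of this Pareto set is a $(\ln4+\epsilon)$-approximation for any monotone norm of the cost vector.

## 6 Conclusion

We have shown that multi-criteria Steiner tree can be approximated within $\ln4+\epsilon$, with a nearly optimal dependence of the running time on the number of costs. The result is theoretical: as in other algorithms based on components with few terminals, the degree of the polynomial is exponential in $1/\epsilon$. We leave open whether the ratio $1.288$ of [15] can be reached for several costs, and whether the running time can be reduced to $2^{O(k)}\,\mathrm{poly}$.

## A Omitted Details and Proofs

### A.1 Missing Proofs from Section 4

*Proof of Lemma 4.1.* Clearly $g_i(0)=0$. The difference $g_i(w)-g_i(w-1)$ is the probability that $w$ is missed while $1,\dots,w-1$ are all drawn. By symmetry, this equals the probability that $1$ is missed while $2,\dots,w$ are all drawn. This is nonnegative and nonincreasing in $w$, which gives monotonicity and concavity.

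Conditioning on the first draw gives

$$
g_i(w)=\Bigl(1-\frac wN\Bigr)g_{i-1}(w)+\frac wN\,g_{i-1}(w-1),
$$

which is (1). Finally, $\sum_{i\ge0}g_i(w)$ is the expected number of draws needed to see all of $1,\dots,w$. This number is $\sum_{x=1}^wN/x=NH_w$. $\blacksquare$

*Proof of Lemma 4.2.* In the binary form of $K$, let every inner vertex *prefer* one of its two children, uniformly and independently. The *representative* of a vertex is the leaf reached from it by following preferred children. For each inner vertex, put a link between the representatives of its two children into $W$. By induction on subtrees, $W$ is a spanning tree on $Q_K$.

Consider the edge above a vertex $v_0$ with successive ancestors $v_1,v_2,\dots$. Only the links of these ancestors can use this edge. The link of $v_x$ uses it exactly when $v_y$ prefers $v_{y-1}$ for all $1\le y<x$. A load greater than $q$ therefore forces $q$ specified preferences, which has probability $2^{-q}$.

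Each edge of $T_K$ either has the load of the binary edge that represents it, or was pruned and has load zero. $\blacksquare$

*Proof of Lemma 4.3.* We use the matroid partition theorem [6]. For matroids on $S$ with rank functions $\rho_1,\dots,\rho_m$, it states that $S$ has a partition into sets $D_s$, each independent in the $s$-th matroid, if and only if $\sum_s\rho_s(A)\ge|A|$ for all $A\subseteq S$.

Call $D\subseteq S$ independent in the $s$-th matroid if $(S\setminus D)\cup W_s$ connects $R$. This is the dual of the graphic matroid of $S$ after contracting $W_s$. Writing $\operatorname{rk}$ for graphic rank, we have

$$
\rho_s(A)=|A|+\operatorname{rk}\bigl((S\setminus A)\cup W_s\bigr)-(|R|-1)=\operatorname{rk}\bigl((S\setminus A)\cup W_s\bigr)-\operatorname{rk}(S\setminus A).
$$

By submodularity of the rank, and because $\bigcup_sW_s$ connects $R$,

$$
\sum_s\rho_s(A)\ge\operatorname{rk}\Bigl((S\setminus A)\cup\bigcup_sW_s\Bigr)-\operatorname{rk}(S\setminus A)=|A|. \qquad\blacksquare
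$$

### A.2 Details about Removing the Lightness Condition

*Proof of Lemma 4.8.* We work in the binary form of $(T^*,R)$. For an inner vertex $v$, let $Y_v$ be the path that goes from $v$ to its left child and then follows right children to a leaf. These paths are pairwise edge-disjoint, so $\sum_vc(Y_v)\le\mathbf 1$. Give $v$ the weight $\|c(Y_v)\|$. The total weight is at most $k$.

**Regions.** Consider the tree formed by the inner vertices. While its remaining weight exceeds $\delta$, choose a lowest vertex whose remaining subtree has weight greater than $\delta$. Call this vertex a *separator* and remove its subtree. This produces at most $k/\delta$ separators.

Deleting only the separators from the tree of inner vertices leaves connected sets, which we call *regions*. A region is either the final remainder, or the remaining subtree of a child of a separator at the time that separator was chosen. So every region has weight at most $\delta$.

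**Cut vertices.** Choose a uniform residue modulo $h$ for each region, independently. Let $X$ be the set of vertices in regions whose depth is congruent to the residue of their region.

For each $j$, the sum $\sum_{v\in X}c_j(Y_v)$ has expectation at most $1/h=\epsilon$. It is a sum of independent variables in $[0,\delta]$, one for each region. By the Chernoff bound, it exceeds $2\epsilon$ with probability at most $\exp(-\epsilon/(3\delta))<1/k$. We can thus fix the residues so that

$$
\sum_{v\in X}c(Y_v)\le2\epsilon\mathbf 1.
$$

**Components.** For every $v$ that is the root or lies in $X$, define a component $K_v$ as follows. Descend from $v$ along all branches, stopping at a leaf or at the next vertex of $X$. At each vertex $x\in X$ where we stop, append the path $Y_x$. The terminal set $Q_v$ consists of the leaves reached in this way.

Every edge is traversed in exactly one descent, and every path $Y_x$ is appended at most once. The total cost is therefore at most $(1+2\epsilon)\mathbf 1$.

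These components form a cover. To see this, we show by induction from the bottom that the components at and below $v$ connect all leaves below $v$. Each such leaf either lies in $Q_v$ or lies below a stopping vertex $x\in X$. In the second case, it is connected by induction to the end of $Y_x$, which lies in $Q_v$.

**Counting terminals.** Let $U_v$ be the set of inner vertices that the descent from $v$ passes through, including $v$ and excluding the stopping vertices. Then $|Q_v|=|U_v|+1\ge2$, and the sets $U_v$ are disjoint.

Suppose that $U_v$ contains $s$ separators. Deleting them leaves at most $2s+1$ connected pieces, because the top of each piece is $v$ or a child of a separator. Each piece lies in one region and has no vertex of $X$ below its top. It therefore spans at most $h$ levels and has at most $r-1$ vertices. Hence

$$
|Q_v|\le s+(2s+1)(r-1)+1\le(2s+1)r.
$$

Put $K_v$ into $\mathcal A$ if $s=0$ and $\|c(K_v)\|\le\delta/2$, and into $\mathcal H$ otherwise. The members of $\mathcal A$ satisfy the first claim of the lemma.

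A component with $s\ge1$ has at most $3sr$ terminals, so these components have at most $3rk/\delta$ terminals in total. At most $2(1+2\epsilon)k/\delta\le3k/\delta$ components have $s=0$ and length greater than $\delta/2$, and each of them has at most $r$ terminals. Altogether,

$$
\sum_{K\in\mathcal H}|Q_K|\le6rk/\delta=t.
$$

**Moving terminals to $Z$.** For each $K\in\mathcal H$ and each $q\in Q_K$, take a path of length at most $\eta$ from $q$ to some $z(q)\in Z$. If $q\ne z(q)$, add this path to $\mathcal A$ as a component with terminal set $\{q,z(q)\}$. This is allowed because $\eta\le\delta/2$.

Then replace $K$ by a component with terminal set $\{z(q):q\in Q_K\}$, whose tree lies in the union of $T_K$ and these paths. Discard it if this set has only one element.

The terminals of each original $Q_K$ remain connected in the hypergraph, so we still have a cover. The total number of terminals in $\mathcal H$ does not grow. Each path is paid for at most twice, so each cost grows by at most $2t\eta=2\epsilon$. $\blacksquare$

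### A.3 Computing the Lists

*Proof of Lemma 4.9.* We combine the recursion of Dreyfus and Wagner [5] with a geometric grid, as in [19]. Let $p=\lceil\log_2n\rceil$ and $\theta=\epsilon/(2(p+2s))$.

To *trim* a list of edge sets, keep the empty set if it is present, and keep one nonempty set $F$ for each occurring vector $(\lfloor\log_{1+\theta}c_j(F)\rfloor)_{j\le k}$. Every discarded set has a replacement whose cost is larger by a factor of at most $1+\theta$ in each coordinate. Nonempty sets have all costs in $[\epsilon/(2n),n]$, so a trimmed list has at most $(s\log n/\epsilon)^{O(k)}$ members. For two lists, let $A\oplus A'=\{F\cup F':F\in A,\ F'\in A'\}$.

**Paths.** Let $\Pi_0(v,v)=\{\emptyset\}$. For $v\ne v'$, let $\Pi_0(v,v')$ be the trimmed list of single edges between $v$ and $v'$. Define

$$
\Pi_{i+1}(v,v')=\operatorname{trim}\Bigl(\,\bigcup_{w\in V}\Pi_i(v,w)\oplus\Pi_i(w,v')\Bigr).
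$$

Every set in $\Pi_i(v,v')$ connects $v$ and $v'$. By induction, for every path from $v$ to $v'$ with at most $2^i$ edges, this list contains a set of at most $(1+\theta)^{i+1}$ times its cost.

**Trees.** For a nonempty subset $Q$ of a member of $\mathcal Q$ and a vertex $v$, we define a list $\Delta(Q,v)$. Let $\Delta(\{q\},v)=\Pi_p(q,v)$. For $|Q|\ge2$, let

$$
\Delta(Q,v)=\operatorname{trim}\Bigl(\,\bigcup_{w\in V}\ \bigcup_{\emptyset\ne Q'\subsetneq Q}\Pi_p(v,w)\oplus\Delta(Q',w)\oplus\Delta(Q\setminus Q',w)\Bigr).
$$

Every set in $\Delta(Q,v)$ connects $Q\cup\{v\}$.

Consider a tree $T$ containing $Q\cup\{v\}$, with $|Q|\ge2$. Root it at $v$, and let $w$ be the lowest common ancestor of $Q$. If $w\in Q$, take $Q'=\{w\}$. Otherwise, take the part of $Q$ in one child subtree of $w$ that meets $Q$. Then $T$ contains three edge-disjoint subtrees: the path from $v$ to $w$, a tree containing $Q'\cup\{w\}$, and a tree containing $(Q\setminus Q')\cup\{w\}$. By induction on $|Q|$, the list $\Delta(Q,v)$ contains a set of cost at most $(1+\theta)^{p+|Q|}c(T)$.

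**Families.** Choose $q_x\in Q_x$ for each $x$. Combine the lists $\Delta(Q_x,q_x)$ with $\oplus$, trimming after each combination, and call the result $\Lambda(\mathcal Q)$. The total loss is a factor of at most $(1+\theta)^{p+2s}\le e^{\epsilon/2}\le1+\epsilon$.

There are at most $3^s$ pairs $(Q,Q')$, and each operation combines at most three trimmed lists. This gives the stated running time. $\blacksquare$

### A.4 Missing Proof from Section 4.3

*Proof of Theorem 4.12.* By the sparsification lemma [12], the Exponential Time Hypothesis implies that 3-SAT with $m$ clauses cannot be solved in time $2^{o(m)}$.

Given a formula, build a chain of stages between two terminals. Each stage consists of parallel edges between two consecutive vertices. Every variable has a stage with one edge for each truth value. Every clause has a stage with one edge for each of its literals. A Steiner tree chooses exactly one edge in each stage.

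Introduce one cost function for each occurrence of a literal in a clause, so that $k\le3m$. It has value one on the clause edge of this occurrence and on the variable edge that makes the literal false. It is zero elsewhere. All budgets equal one.

A tree meets all budgets exactly when every chosen literal is true under the chosen assignment. Every other tree has cost 2 in some coordinate. Hence a $\rho$-approximation with $\rho<2$ finds a satisfying assignment whenever one exists. A running time of $2^{o(k)}\,\mathrm{poly}$ would then solve 3-SAT in time $2^{o(m)}$. $\blacksquare$
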